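\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\err}{\mathfrak{e}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemme}[thm]{Lemma}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\title[Non-uniqueness for the transport-Stokes system]{On the failure of uniqueness for the transport-Stokes system below $L^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The transport-Stokes system describes the sedimentation of an inertialess suspension in a viscous fluid. It is known to be globally well posed for densities in $L^1\cap L^p(\R^3)$ with $p\geq3$. We prove that this range is optimal: there is a compactly supported probability density, lying in $L^p$ for every $p<3$, from which uncountably many global Lagrangian solutions start. No external force is used. We also show that the Osgood condition in the usual uniqueness argument is necessary, for every concave modulus of continuity. The construction relies on a self-sustained hyperbolic flow in which a sequence of droplets transmits a left-right asymmetry from infinitely small scales to a fixed scale.
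\end{abstract}
\maketitle

\section{Introduction}
We study the Cauchy problem for the transport-Stokes system
\begin{equation}\label{TS}
\left\{
\begin{array}{rcll}
\partial_t\rho+\div(\rho u)&=&0,&\text{on }\R^+\times\R^3,\\
-\Delta u+\nabla\pi&=&-\rho e_3,&\text{on }\R^+\times\R^3,\\
\div u&=&0,&\text{on }\R^+\times\R^3,\\
\rho(0,\cdot)&=&\rho_0,&\text{on }\R^3,
\end{array}
\right.
\end{equation}
with $u$ vanishing at infinity. It was derived in \cite{Hofer,Mec19} as the limit of many small heavy particles settling without inertia; $\rho\geq0$ is the density of the particles and $u$ the velocity of the fluid. One has
\[
u=K*\rho,\qquad K(x)=-\frac1{8\pi}\Big(\frac{e_3}{|x|}+\frac{x_3\,x}{|x|^3}\Big).
\]

H\"ofer \cite{Hofer} obtained global well-posedness for regular data. Mecherbet \cite[Theorem 2.1]{Mec21} extended it to densities in $L^1\cap L^\infty$ with a finite first moment, and the same result without the moment is in \cite{HS}. Mecherbet and Sueur \cite{MS} then reached $L^1\cap L^p$ for all $p\geq3$. At $p=3$ the velocity is log-Lipschitz, and their result is the analogue of Yudovich's theorem \cite{Yud} for the planar Euler equations. Inversi \cite{Inv} constructed Lagrangian solutions for all $L^1$ data, and proved uniqueness when $\|\rho_0\|_{L^p}$ grows slowly enough as $p\uparrow3$. Other domains and fractional variants are treated in \cite{Leblond,Cobb}. To our knowledge, no example of non-uniqueness for \eqref{TS} was known, for any $p<3$.

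For the planar Euler equations, non-uniqueness with $L^p$ vorticity is due to Vishik \cite{Vishik} in the presence of a force. It was obtained very recently without force by Choi \cite{Choi}, Hou, Qin, Song and Zhang \cite{HQSZ1,HQSZ2} and Coiculescu \cite{Coi}. In \cite{HQSZ2} a sharp threshold is found within a class of stationary data. These works share a general scheme, which we also follow: a perturbation inserted at a very small scale is handed on to larger and larger scales in finite time, and survives when the small scale tends to zero. Their building blocks are unstable steady or rotating vortices, which do not seem to have usable counterparts here. Indeed the identity $\frac{d}{dt}\int x_3\rho=-\|\nabla u\|_{L^2}^2$ excludes compactly supported steady states. Moreover $K$ is even, so that a concentrated droplet moves with a large velocity which depends on its shape. For the linear continuity equation with a prescribed divergence-free field, the optimality of the Osgood condition is proved in \cite{CK}.

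In this paper we show that the range $p\geq3$ cannot be enlarged. Instead of unstable equilibria we use a hyperbolic flow to which each scale contributes only a little. The accumulation of strain over many scales is a classical idea for the Euler equations, see \cite{BC,KS,Elgindi}. Here the flow has to be sustained by a nonnegative density during an unbounded number of turnover times, and has to be stable with respect to the perturbation that it amplifies.

\section{Statement of the main results}
By a \emph{solution} on $[0,T]$ we mean a nonnegative $\rho\in L^\infty(0,T;L^1\cap L^2(\R^3))$ satisfying \eqref{TS} in the sense of distributions with $u=K*\rho$. Every solution is Lagrangian, that is, $\rho(t)$ is the image of $\rho_0$ by the measure-preserving regular Lagrangian flow of $u$; see \cite{DL} and \cite[Corollary 2.3]{Inv}. In particular all the $L^p$ norms are conserved, and $\rho\in C([0,T];L^p)$ if $\rho_0\in L^p$ with $p<\infty$.

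\subsection{Non-uniqueness below $L^3$}
\begin{thm}\label{thm1}
There exists a compactly supported probability density
\[
\rho_0\in\bigcap_{1\leq p<3}L^p(\R^3)
\]
for which \eqref{TS} has uncountably many global solutions. They are Lagrangian and belong to $C([0,\infty);L^p)$ for all $1\leq p<3$. The density $\rho_0$ is even in $x_1$, and one of the solutions fails to be even in $x_1$ along a sequence of times tending to $0$.
\end{thm}
\begin{rem}
Together with \cite{MS}, this shows that uniqueness holds for all probability densities in $L^p(\R^3)$ if and only if $p\geq3$.
\end{rem}

\subsection{Optimality of the Osgood condition}
The known uniqueness proofs rest on a bound for
\[
\omega_\rho(r)=\sup_{x\in\R^3}\int_{\R^3}\frac{r\,\rho(y)}{|x-y|\,(|x-y|+r)}\,dy,\qquad r>0,
\]
which is, up to a constant, a modulus of continuity of $K*\rho$. We call \emph{modulus} a continuous, concave, nondecreasing $\omega:[0,\infty)\to[0,\infty)$ which vanishes only at $0$. A solution on $[0,T]$ is \emph{of class $\omega$} if $\omega_{\rho(t)}\leq C\omega$ for some $C$ and all $t\in[0,T]$.

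\begin{thm}\label{thm2}
Let $\omega$ be a modulus.
\begin{enumerate}
\item[(i)] If $\int_0^1dr/\omega(r)=\infty$, two solutions of class $\omega$ with the same initial density coincide.
\item[(ii)] If $\int_0^1dr/\omega(r)<\infty$, the density $\rho_0$ in Theorem \ref{thm1} can be chosen so that, for some $T>0$, it has two distinct solutions of class $\omega$ on $[0,T]$.
\end{enumerate}
\end{thm}
Part (i) is the argument of \cite{MS,Inv} in a slightly different formulation. The new statement is (ii). In terms of the initial density alone we obtain the following.

\begin{thm}\label{thm3}
Consider the probability densities such that $\sup_{2\leq p<3}(3-p)^{\alpha}\|\rho_0\|_{L^p}<\infty$. If $\alpha\leq1/3$, each of them has only one solution; this covers $L^1\cap L^{3,\infty}$. If $\alpha>2/3$, one of them satisfies the conclusions of Theorem \ref{thm1}.
\end{thm}
\begin{rem}
We do not know what happens for $1/3<\alpha\leq2/3$. Our initial densities come from a fixed point and a compactness argument, and are not explicit.
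\end{rem}

\subsection{Outline of the construction}
Let $\lambda(r)$ grow slowly as $r\to0$, with $\int_0dr/(r\lambda(r))<\infty$. We work in a frame moving vertically, and use two kinds of matter.

At each dyadic scale $r_j$ a weak \emph{stream} comes down along the vertical axis, passes at distance about $r_j$ from the origin, and leaves in the directions $\pm e_1$. Together the streams generate a flow close to $\lambda(|x|)(x_1,0,-x_3)$, which is the flow that carries them. Since each stream is weak, its interaction with itself is a perturbation. At time $t$ the streams of scale smaller than some $\ell(t)$ have run out, and the flow is almost linear in the ball of radius $\ell(t)$.

A sequence of very light \emph{droplets} enters this ball from above. Initially each of them is symmetric with respect to the plane $x_1=0$. If one droplet is leaving to the right, it pulls the next one slightly to the right. The hyperbolic flow amplifies this displacement, and the next droplet, although heavier, leaves entirely to the right. Because the integral above converges, infinitely many such steps fit in a finite time. The main difficulty is that the streams are displaced as well; their response is estimated in Lemma \ref{lem:response}.

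\section{On the uniqueness of solutions}
\subsection{Reminder on the Oseen kernel and on bounded densities}
We have $|\nabla^mK(x)|\leq C|x|^{-1-m}$ for $m=0,1,2$. A bounded, compactly supported $\rho_0\geq0$ has a unique global solution \cite[Theorem 2.1]{Mec21}. Among data with the same mass and a common $L^\infty$ bound, this solution depends continuously on $\rho_0$ for the Wasserstein distance $W_1$ \cite[Theorem 2.2]{MS}.

We write $B_R=\{|x|\leq R\}$ and $A_R=\{R\leq|x|<2R\}$; sums over $R$ are dyadic. For $f\geq0$ we set
\[
\cI f(x)=\int\frac{f(y)}{|x-y|^2}\,dy,\qquad\|f\|_*=\sup_x\cI f(x).
\]
The next lemma is proved in Appendix \ref{app}.
\begin{lemme}\label{lem:pot}
Let $S\subset\R^3$ be measurable and $f\geq0$.
\begin{enumerate}
\item[(i)] $\|1_S\|_*\leq C|S|^{1/3}$ and $\int_S|x-y|^{-1}dy\leq C|S|^{2/3}$.
\item[(ii)] If all lines with some fixed direction meet $S$ in a set of length at most $h$, then $\|1_S\|_*\leq Ch^{2/5}|S|^{1/5}$.
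\item[(iii)] If $f$ is supported in $B_R$, then $\int f\leq R^2\|f\|_*$, $\int|x-y|^{-1}f(y)\,dy\leq3R\|f\|_*$ and $\cI f(x)\leq4\|f\|_*\min(1,R^2/|x|^2)$.
\end{enumerate}
\end{lemme}

\subsection{Proof of the uniqueness results}
\begin{proof}[Proof of Theorem \ref{thm2} (i)]
If $r=|z-z'|$ and $m=\min(|z|,|z'|)$, then $|K(z)-K(z')|\leq Cr/(m(m+r))$. Hence
\begin{equation}\label{modulus}
\int|K(x-y)-K(x'-y)|\,\rho(y)\,dy\leq C\omega_\rho(|x-x'|).
\end{equation}
Let $\rho^1,\rho^2$ be two solutions of class $\omega$, with velocities $u^i$ and flows $X^i$. The velocities are bounded, so $\Delta(t)=\int|X^1-X^2|\rho_0$ is finite. We have
\[
\Delta(t)\leq\int_0^t\!\!\int|u^1(X^1)-u^1(X^2)|\,\rho_0+\int_0^t\!\!\int|u^1-u^2|\,\rho^2 .
\]
In the first term we use \eqref{modulus} for $\rho^1$. In the second one we write $u^1-u^2=\int(K(\cdot-X^1)-K(\cdot-X^2))\rho_0$ and use \eqref{modulus} for $\rho^2$, recalling that $K$ is even. Both terms are bounded by $C\int_0^t\int\omega(|X^1-X^2|)\rho_0$. Jensen's inequality gives $\Delta(t)\leq C\int_0^t\omega(\Delta)$, and $\Delta=0$ by Osgood's lemma.
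\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3} for $\alpha\leq1/3$]
For $r\leq1/e$ take $p=3-1/\log(1/r)$. H\"older's inequality on $\{|x-y|<r\}$ and on $\{r<|x-y|<1\}$ gives
\[
\omega_\rho(r)\leq Cr\log^{2/3}(1/r)\,\|\rho\|_{L^p}+r\|\rho\|_{L^1}.
\]
Since the norms are conserved, $\omega_{\rho(t)}(r)\leq Cr\log(1/r)$ for every solution, and Theorem \ref{thm2} (i) applies. Existence is \cite[Theorem 2.2]{Inv}. Finally, $\rho_0\in L^1\cap L^{3,\infty}$ implies $\|\rho_0\|_{L^p}^p\leq C/(3-p)$.
\end{proof}

\section{On the construction of asymmetric solutions}
\subsection{Choice of the parameters}
Set $\sigma=10^{-3}$. The following lemma, proved in Appendix \ref{app}, says that a stream carried by a linear flow close to $(x_1,0,-x_3)$ generates at the origin a strain of the same shape.

\begin{lemme}\label{lem:linear}
There exist $W\geq1$, $\kappa_0>0$ and $0<a<a_+\leq\sigma$ with the following property. Let $P=\{1\leq|z_1|\leq2,\ |z_2|\leq W,\ 1\leq z_3\leq2\}$, and let $g:\R\to\R$ be continuous with $|g(L)|\leq2a_+|L|$. Then the matrix
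\[
\mathcal E[g]=\frac1{\kappa_0}\int_\R\int_P(\nabla K)\big(-e^Lz_1,-e^{g(L)}z_2,-e^{-L-g(L)}z_3\big)\,dz\,dL
\]
satisfies $|\mathcal E_{11}-1|\leq\sigma/2$ and $2a\leq\mathcal E_{22}\leq a_+/2$.
\end{lemme}

We define the compact convex set
\[
\cD=\{\operatorname{diag}(d_1,d_2,d_3):\ d_1+d_2+d_3=0,\ |d_1-1|\leq\sigma,\ a\leq d_2\leq a_+\},
\]
fix $D_0\in\cD$, and put $\gamma=1-a/4$ and $\eta=a/100$. Matrices carry the Euclidean norm. In this section $C$, $c$ and the constants in $O(\cdot)$ depend only on those of Lemma \ref{lem:linear}, and $C_N$ may also depend on $N$. We choose, in this order,
\[
N\text{ large},\qquad b\leq a/1000\text{ small},\qquad\eps\text{ small},\qquad\delta\text{ small},\qquad\lambda,\qquad T\text{ small}.
\]
Here $\lambda$ is any \emph{admissible} function: it is locally Lipschitz on $(0,\infty)$, equal to $1$ on $[1,\infty)$, and
\begin{equation}\label{adm}
0\leq-r\lambda'(r)\leq\delta\lambda(r),\qquad\lambda(r)\leq\big(1+\log\tfrac1r\big)^2\text{ for }r\leq1,\qquad\int_0^1\frac{dr}{r\lambda(r)}<\infty.
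\end{equation}
We constantly use that $\lambda(R)\leq\lambda(r)\leq(R/r)^\delta\lambda(R)$ for $r\leq R$. Note that $\lambda(r)\to\infty$ as $r\to0$.

Define $\ell(t)$, the lengths $\ell_k\downarrow0$ and the times $\tau_k\downarrow0$ by
\[
\int_0^{\ell(t)}\frac{dr}{r\lambda(r)}=bt,\qquad\ell_0=\ell(T),\qquad\ell_{k-1}=\ell_k^{1-0.8b},\qquad\ell(\tau_k)=\ell_k.
\]
Since $T$ is chosen last, we may assume that $4T\leq\eps$, that $4\leq\eps\lambda(\ell_0)$, and that the positive powers of $\ell_0$ which occur are as small as we wish. In particular $\sum_{k'\geq k}\ell_{k'}^{\beta}\leq2\ell_k^{\beta}$ for $\beta\geq1/6$.

We now fix $n\geq1$ and construct a bounded solution on $I=[\tau_n,T]$. None of the parameters above depends on $n$. Outside $I$ we redefine $\ell(t)$ to be constant, equal to $\ell_n$ on the left and to $\ell_0$ on the right. We set
\[
\Lambda(t,r)=\begin{cases}\lambda(r+\ell(t)),&t\in I,\\1,&t\notin I,\end{cases}\qquad\err(t,r)=\eps\Lambda(t,r)+4\cdot1_I(t),\qquad M(t)=\ell(t)^{2+\gamma-\eta}.
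\]

\subsection{A class of hyperbolic velocity fields}
Let $\cW_0$ be the set of divergence-free fields $w:I\times\R^3\to\R^3$, with $w$ and $\nabla w$ continuous, which commute with the reflection $x_2\mapsto-x_2$ and satisfy the following two conditions for all $t\in I$. First,
\begin{equation}\label{W0}
w_3(t,0)=0,\qquad|w(t,0)|\leq\eps\ell(t).
\end{equation}
Second, for every $r\geq0$ there is $D\in\cD$ such that
\begin{equation}\label{W1}
|\nabla w(t,y)-\Lambda(t,r)D|\leq\err(t,r)\Big(\frac{r+\ell(t)}{|y|+\ell(t)}\Big)^{1/2}\qquad\text{for }|y|\leq r.
\end{equation}
We extend $w$ by $w(t,x)=D_0x$ for $t\notin I$; these fictitious times only serve to define the initial density. The flow $X(t,t',\cdot)$ of $w$, from time $t'$ to time $t$, is a volume-preserving $C^1$ diffeomorphism.

Let $D(t,r)=\operatorname{diag}(d_1,d_2,d_3)$ be the point of $\cD$ nearest to $\nabla w(t,re_3)/\Lambda(t,r)$. Then \eqref{W1} holds with $D=D(t,r)$ and with $2\err$ in place of $\err$. Integrating along rays we get
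\begin{equation}\label{rays}
|w(t,y)-w(t,0)-\Lambda(t,r)D(t,r)y|\leq4\err(t,r)\,r\qquad\text{for }|y|\leq r.
\end{equation}
In particular, with $\Lambda$, $D$ and $\err$ evaluated at $(t,|x|)$,
\begin{equation}\label{kin}
\nabla w(t,x)=\Lambda D+O(\err),\qquad w(t,x)=\Lambda Dx+O\big(\err\,(|x|+\ell(t))\big).
\end{equation}
Along a trajectory $X(t)$ we always evaluate $\Lambda,D,\err$ at $(t,|X(t)|)$, and we call $L=|\int\Lambda\,dt|$ its \emph{clock}. On any time interval, $\int\err\,dt\leq\eps(1+L)$.

Put $q_0=2W+8$, $c_1=1/(4q_0+2)$ and $\vartheta=c_1/20$. For $t\in I$ set
\[
\psi(t,x)=\frac{x_3}{|x|+\ell(t)}-\vartheta-C_1t,
\]
where $C_1$ is the constant found in the next proof. We assume $C_1T\leq\vartheta$.

\begin{lemme}\label{lem:cones}
Let $X$ be a trajectory of $w\in\cW_0$.
\begin{enumerate}
\item[(i)] If $|X_2|+|X_3|+\ell\leq q_0|X_1|$ at time $t'$, then $|X_1|\geq2c_1(|X|+\ell)$ at all later times. For $t'\leq t_1\leq t_2$, with $L$ the clock between $t_1$ and $t_2$,
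\[
\log\frac{|X(t_2)|}{|X(t_1)|}=\int_{t_1}^{t_2}\Lambda d_1\,dt+O(1+\eps L).
\]
\item[(ii)] If $|X_1|+|X_2|+\ell\leq q_0X_3$ at time $t'$, then $X_3\geq2c_1(|X|+\ell)$ at all earlier times. In particular $\psi\geq\vartheta$ at those in $I$. The formula above holds for $t_2\leq t_1\leq t'$ with $d_3$ in place of $d_1$.
\item[(iii)] If $t\in I$ and $\psi(t,X(t))>0$, then $\psi(\tau,X(\tau))\geq\frac14\psi(t,X(t))$ for $\tau\in[\tau_n,t]$.
\end{enumerate}
In cases (i) and (ii) it follows that $ce^{0.9L}\leq|X(t_2)|/|X(t_1)|\leq Ce^{1.1L}$.
\end{lemme}
\begin{proof}
(i) Primes denote derivatives with respect to the clock, and $e=\err/\Lambda$. Since $r\lambda(r)$ is increasing and $\dot\ell=b\ell\lambda(\ell)$ on $I$, we have $0\leq\ell'\leq b(|X|+\ell)$. Let $q=(|X_2|+|X_3|+\ell)/|X_1|$. As long as $q\leq2q_0$, \eqref{kin} gives
\[
(\log|X_1|)'=d_1+O(e),\qquad q'\leq-q/2+C(e+b).
\]
Hence $q\leq q_0+C(\eps+b)<2q_0$ for all later times, and the claims follow.

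(ii) The same computation applies backward in time to $q=(|X_1|+|X_2|+\ell)/X_3$.

(iii) Let $\phi=X_3/(|X|+\ell)$. We have $X\cdot DX\geq-|d_3|X_3^2$ and $\dot\ell\geq0$. So when $\vartheta\leq\phi\leq1/2$, \eqref{kin} gives
\[
\dot\phi/\phi\leq-\Lambda|d_3|(1-\phi)+C\err\leq C_1 .
\]
Thus $\psi$ is nonincreasing along the trajectory while $0<\psi\leq1/4$. Since $\psi<1$, this proves (iii).
\end{proof}

Let $r_j=2^{-j}$ for $j\geq1$, let $P_j=r_jP$, and let $P_j^+$ be the closed $r_j/2$-neighbourhood of $P_j$. If $\ell(t')\leq r_j$, the points of $P_j^+$ satisfy the assumptions of both (i) and (ii) at time $t'$. We now show that the images of $P_j^+$ become thin as they move away.

\begin{lemme}\label{lem:thin}
Let $w\in\cW_0$, $\ell(t')\leq r_j$, and $S=X(t,t',P_j^+)\cap A_R$. If $S\neq\emptyset$, then
\[
R\geq c(r_j+\ell(t)),\qquad\Big|\int_{t'}^t\Lambda(\tau,r_j)\,d\tau\Big|\leq C\Big(\frac R{r_j}\Big)^{\eta},\qquad\|1_S\|_*\leq Cr_j\Big(\frac{r_j}R\Big)^{0.3}.
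\]
\end{lemme}
\begin{proof}
The first bound follows from Lemma \ref{lem:cones}. By the same lemma, a trajectory going from $P_j^+$ to $S$ stays in $B_{CR}$, and its clock satisfies $ce^{0.9L}\leq R/r_j\leq Ce^{1.1L}$. Along it $\Lambda(\tau,r_j)\leq C(R/r_j)^\delta\Lambda(\tau,|X|)$. This gives the second bound.

Suppose $t\geq t'$. For any $x\in\R^3$, the vector $\zeta(\tau)=\partial_{x_3}X(\tau,t,x)$ solves $\dot\zeta=(\Lambda D+O(\err))\zeta$ with $\zeta(t)=e_3$. The computation of Lemma \ref{lem:cones} (ii) shows that $|\zeta_1|+|\zeta_2|\leq\zeta_3$ for $\tau\leq t$, and that $\zeta_3(t')\geq ce^{0.9L}$. Hence $X_3(t',t,\cdot)$ is increasing on every vertical line, with derivative at least $c(R/r_j)^{0.8}$ on $S$. On $S$ it takes values in an interval of length $2r_j$. So vertical lines meet $S$ in sets of length at most $Cr_j(r_j/R)^{0.8}$. For $t\leq t'$ the same holds for lines parallel to $e_1$, by the computation of Lemma \ref{lem:cones} (i). Since $|S|\leq Cr_j^3$, we conclude with Lemma \ref{lem:pot} (ii).
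\end{proof}

\subsection{The density associated with a velocity field}
Let $\mathsf R$ be the reflection $x_1\mapsto-x_1$. For $w\in\cW_0$ and $|\theta|\leq1$ put
\[
\bar w(t,x)=\mathsf Rw(t,\mathsf Rx),\qquad v=\tfrac12(w-\bar w),\qquad w^\theta=\tfrac12(w+\bar w)+\theta v.
\]
The set $\cW_0$ is convex and invariant under $w\mapsto\bar w$, so $w^\theta\in\cW_0$. We denote the flow of $w^\theta$ by $X^\theta$. Let $\cW$ be the set of $w\in\cW_0$ such that, for all $t\in I$,
\begin{align}
|v(t,x)|&\leq M(t)\,|x|^{-\gamma}\,\psi(t,x)^{-2}&&\text{if }\psi(t,x)>0,\label{V1}\\
\int_S|v(t,x)|\,dx&\leq M(t)\,R^{2-\gamma}\,\|1_S\|_*&&\text{if }S\subset B_R\text{ and }R\geq\ell(t),\label{V2}
\end{align}
and such that $\|\nabla w(t)\|_{C^{0,1/2}}\leq\mathsf B$ and $\|\partial_tw\|_{L^\infty(I\times\R^3)}\leq\mathsf B$. The constant $\mathsf B$ depends on $n$. It is fixed in the proof of Proposition \ref{prop:fixed} and is used only for compactness.

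Given $w\in\cW$, we define a density at time $\tau_n$ as the sum of the following terms.

\smallskip
\noindent\emph{Streams.} For each $j\geq1$ with $r_j\geq\ell_n$, let
\[
h_j=\lambda(r_j)-\lambda(2r_j)\in[0,\delta\lambda(r_j)],\qquad J_j=[\tau_n-2N,t_j].
\]
Here $t_j=T+2N$ if $r_j>\ell_0$, and otherwise $t_j\in I$ is defined by $\ell(t_j)=r_j$. Thus $\ell\leq r_j$ on $J_j$. The $j$-th stream is
\[
\frac{h_j}{\kappa_0r_j}\int_{J_j}m_j(t')\,1_{X^0(\tau_n,t',P_j)}\,dt',\qquad m_j(t')=\Lambda(t',r_j)\,d_1(t',r_j),
\]
where $d_1$ is computed from $w^0$. We call the set $X^0(\tau_n,t',P_j)$ the \emph{piece} $(j,t')$.

\smallskip
\noindent\emph{Droplets.} For $1\leq k\leq n$, the $k$-th droplet has density $\frac14\ell_k^{-5/4}$ on $X^0(\tau_n,\tau_k,Q_k)$, where
\[
Q_k=\{|x_1|\leq\ell_k^2,\ |x_2|\leq\ell_k^{5/4},\ \ell_k\leq x_3\leq2\ell_k\}.
\]
Droplet $n+1$, called the \emph{seed}, has density $\frac14\ell_{n+1}^{-5/4}$ on the ball of volume $4\ell_{n+1}^{17/4}$ centred at $\ell_{n+1}^{6/5}e_1$. In all cases droplet $k$ has mass $\ell_k^3$.

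\smallskip
All these terms are even in $x_2$, and all except the seed are even in $x_1$. Since $|w(t,x)|\leq C(1+|x|)$, they are supported in $B_{C_N}$. For $t\in I$ we denote by $\rho^\theta(t)$ the image of their sum by $X^\theta(t,\tau_n,\cdot)$, and by $\rho_j^\theta(t)$ the image of the $j$-th stream. We define
\[
\cF(w)(t,x)=K*\rho^1(t,x)-(K*\rho^1)_3(t,0)\,e_3.
\]
At time $t$, droplet $k$ is \emph{released} if $\tau_k\leq t$, and \emph{waiting} otherwise; the seed is always released. The released droplets have total mass at most $2\ell(t)^3$. The streams and the waiting droplets form the \emph{background}, whose density is denoted by $\rho^\theta_{\rm bg}$.

Finally, let $\xi^\theta(t,x)=\partial_\theta X^\theta(t,\tau_n,z)$, where $x=X^\theta(t,\tau_n,z)$. Along the trajectories of $w^\theta$ it vanishes at time $\tau_n$ and solves $\dot\xi=(\nabla w^\theta)\xi+v$, so that
\begin{equation}\label{xi}
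\frac d{dt}|\xi|\leq(\Lambda d_1+C\err)|\xi|+|v|.
\end{equation}

\begin{lemme}\label{lem:displ}
Let $w\in\cW$ and $|\theta|\leq1$. If $t\in I$ and $\psi(t,x)>0$, then
\begin{equation}\label{xibound}
|\xi^\theta(t,x)|\leq C\,\frac{M(t)}{\lambda(|x|)}\,|x|^{-\gamma}\,\psi(t,x)^{-2}.
\end{equation}
Under the flow $X^\theta$, the piece $(j,t')$ lies in $P_j^+$ at time $t'$. For $k\leq n$, droplet $k$ lies within distance $C\ell_k^{2-\eta}$ of $Q_k$ at time $\tau_k$.
\end{lemme}
\begin{proof}
By Lemma \ref{lem:cones} (iii), the trajectory through $(t,x)$ satisfies $\psi\geq\psi(t,x)/4$ on $[\tau_n,t]$. There $X_3$, $|X|$ and $|X|+\ell$ are comparable, and $\dot X_3/X_3=\Lambda d_3+O(\err)$. On $\cD$ we have
\[
d_1+\gamma d_3=(1-\gamma)d_1-\gamma d_2\leq-a/2.
\]
By \eqref{xi}, \eqref{V1} and the monotonicity of $M$, the quantity $Y=X_3^\gamma\lambda(X_3)|\xi|$ therefore satisfies
\[
\dot Y\leq\big(-\tfrac a2\Lambda+C\delta\Lambda+C\err\big)Y+C\Lambda M(t)\psi(t,x)^{-2}
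\]
on $[\tau_n,t]$. This gives \eqref{xibound}.

Take a particle of the piece $(j,t')$. Its position at time $t'$ belongs to $P_j$ for $\theta=0$, and does not depend on $\theta$ if $t'\leq\tau_n$. Let $t'>\tau_n$. For those $\theta$ for which the position is in $P_j^+$, Lemma \ref{lem:cones} (ii) gives $\psi\geq\vartheta$ and $|X|\geq cr_j$ at time $\min(t',T)$. By \eqref{xibound}, the $\theta$-derivative of the position is then at most
\[
C_NM(t')r_j^{-\gamma}\leq C_N\ell_0^{1-\eta}r_j<r_j/2.
\]
We conclude by continuity in $\theta$. The same argument applies to the droplets, with the bound $CM(\tau_k)\ell_k^{-\gamma}=C\ell_k^{2-\eta}$.
\end{proof}

Lemmas \ref{lem:cones} and \ref{lem:thin} now apply to every piece and every $\theta$. By Lemma \ref{lem:thin}, the pieces of the $j$-th stream which meet $A_R$ at time $t$ have total weight $\int m_j\,dt'\leq C(R/r_j)^\eta$. Hence
\begin{equation}\label{kato}
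\|\rho_j^\theta(t)1_{A_R}\|_*\leq Ch_j(r_j/R)^{1/4},\qquad\rho_j^\theta(t)1_{A_R}=0\ \text{ unless }R\geq c(r_j+\ell(t)).
\end{equation}
By Lemma \ref{lem:pot} (i), the density $f$ of droplet $k$ satisfies at all times
\begin{equation}\label{drop}
\|f\|_*\leq C\ell_k^{1/6},\qquad\|K*f\|_{L^\infty}\leq C\ell_k^{19/12}.
\end{equation}
Summing over $j$ and $k$ we obtain
\begin{equation}\label{katotot}
\|\rho^\theta(t)1_{A_R}\|_*\leq C\delta\lambda(R).
\end{equation}
Lemma \ref{lem:cones} also shows that the background does not meet $\{|x|<2c_1\ell(t)\}$. Moreover $\psi\geq\vartheta$ on the waiting droplets and on the pieces with $t'\geq t$.

The next lemma is the stability estimate for the streams. Displacements grow along the outgoing trajectories, and there we only control their integral.

\begin{lemme}\label{lem:response}
Let $G^\theta=|\xi^\theta|\rho^\theta_{\rm bg}$. For $t\in I$ and $R>0$,
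\[
\int_{A_R}G^\theta(t,x)\,dx\leq C\delta M(t)R^{2-\gamma}.
\]
\end{lemme}
\begin{proof}
On the waiting droplets and on the pieces with $t'\geq t$, \eqref{xibound} gives $|\xi^\theta|\leq CM(t)R^{-\gamma}/\lambda(R)$ in $A_R$. Their mass in $A_R$ is at most $C\delta\lambda(R)R^2$, by \eqref{katotot} and Lemma \ref{lem:pot} (iii). So their contribution is as claimed.

Consider a piece $(j,t')$ with $t'<t$, and put $t_0=\max(t',\tau_n)$. On this piece $|\xi(t_0)|\leq CM(t)r_j^{-\gamma}/\lambda(r_j)$, by \eqref{xibound} or because $\xi(\tau_n)=0$. By Lemma \ref{lem:cones} (i), for $t_0\leq\tau\leq t$,
\[
\exp\int_\tau^t(\Lambda d_1+C\err)\leq C\Big(\frac{|X(t)|}{|X(\tau)|}\Big)^{1+\eta}.
\]
So \eqref{xi} gives, for the particles which are in $A_R$ at time $t$,
\[
|\xi(t)|\leq C\Big(\frac R{r_j}\Big)^{1+\eta}\frac{M(t)r_j^{-\gamma}}{\lambda(r_j)}+C\int_{t_0}^t\Big(\frac R{|X(\tau)|}\Big)^{1+\eta}|v(\tau,X(\tau))|\,d\tau.
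\]
We integrate over these particles, and split the last term according to the annulus $A_{R'}$ containing $X(\tau)$. If the piece meets $A_{R'}$ at time $\tau$, then $R'\geq c(r_j+\ell(\tau))$, so that $\Lambda(\cdot,r_j)\geq c\lambda(r_j)(r_j/R')^\delta$ on $[t_0,\tau]$. Lemma \ref{lem:thin} then yields $\tau-t_0\leq C(R'/r_j)^{2\eta}/\lambda(r_j)$. At such a time, by \eqref{V2} and Lemma \ref{lem:thin}, the integral of $|v|$ over the part of the piece in $A_{R'}$ is at most $CM(t)R'^{2-\gamma}r_j(r_j/R')^{0.3}$. The last term thus contributes at most
\[
\frac{CM(t)}{\lambda(r_j)}\sum_{R'\geq cr_j}\Big(\frac R{R'}\Big)^{1+\eta}\Big(\frac{R'}{r_j}\Big)^{2\eta-0.3}R'^{2-\gamma}r_j\leq\frac{CM(t)}{\lambda(r_j)}\Big(\frac R{r_j}\Big)^{1+\eta}r_j^{3-\gamma},
\]
because $1-\gamma+\eta<0.3$. The first term obeys the same bound. We multiply by $h_j/(\kappa_0r_j)\leq C\delta\lambda(r_j)/r_j$ and by the total weight $C(R/r_j)^\eta$. The $j$-th stream contributes at most
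\[
C\delta M(t)R^{2-\gamma}(r_j/R)^{1-\gamma-2\eta}.
\]
Since $1-\gamma>2\eta$, this can be summed over $r_j\leq CR$.
\end{proof}

\subsection{Proof of the existence of a fixed point}
We first compute the strain generated by one stream.

\begin{lemme}\label{lem:strain}
Let $w\in\cW$, $t\in I$ and $r_j\geq2\ell(t)$. Then $E_j:=\nabla K*\rho_j^0(t,0)$ belongs to $h_j\cD$.
\end{lemme}
\begin{proof}
The matrix $E_j$ is trace-free, and it is diagonal because $\rho_j^0$ is even in $x_1$ and $x_2$. We have
\[
E_j=\frac{h_j}{\kappa_0r_j}\int_{J_j}m_j(t')\int_{P_j}(\nabla K)(-X^0(t,t',z))\,dz\,dt'.
\]
We change variables to $L=\int_{t'}^tm_j$, and put $g(L)=\int_{t'}^t\Lambda(\tau,r_j)d_2(\tau,r_j)\,d\tau$. Then $|g(L)|\leq2a_+|L|$; we extend $g$ to $\R$ by constants. The range of $L$ contains $[-N,N]$. This is clear if $t_j=T+2N$. Otherwise it follows from
\[
\int_t^{t_j}\Lambda(\tau,r_j)\,d\tau\geq\int_{r_j/2}^{r_j}\frac{\lambda(2r_j)}{\lambda(r)}\frac{dr}{br}\geq2N.
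\]

By Lemma \ref{lem:thin}, the pieces with $|L|>N$ lie in $\{|x|\geq cN^{1/\eta}r_j\}$. By \eqref{kato} they contribute at most $Ch_j/N$. The part $|L|>N$ of $\mathcal E[g]$ is $O(e^{-N})$. We fix $N$ so that these errors are at most $ah_j/4$ and $a/4$ respectively.

If $|L|\leq N$, the trajectory stays in $\{cr_j\leq|x|\leq C_Nr_j\}$ between $t'$ and $t$. We use \eqref{rays} with $r=C_Nr_j$, and compare the matrices for the radii $C_Nr_j$ and $r_j$ by means of \eqref{W1} at $y=r_je_3$. As $w^0(\tau,0)=0$, we find that in this region
\[
|w^0(\tau,x)-\Lambda(\tau,r_j)D(\tau,r_j)x|\leq C_N\err(\tau,r_j)\,r_j.
\]
By Gronwall's lemma, $X^0(t,t',z)$ is within $C_N\eps r_j$ of $(e^Lz_1,e^{g(L)}z_2,e^{-L-g(L)}z_3)$. Altogether $|E_j-h_j\mathcal E[g]|\leq(a/2+C_N\eps)h_j\leq ah_j$, and Lemma \ref{lem:linear} concludes the proof.
\end{proof}

\begin{prop}\label{prop:fixed}
For $\mathsf B$ large enough, $\cF$ has a fixed point in $\cW$. Moreover, the antisymmetric part $v_{\rm bg}=\frac12K*(\rho^1_{\rm bg}-\rho^{-1}_{\rm bg})$ of the velocity generated by the background satisfies
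\begin{equation}\label{vbg}
|v_{\rm bg}(t,x)|\leq C\ell(t)^{2-\eta}\qquad\text{if }|x|\leq c_1\ell(t)\text{ or }\psi(t,x)\geq\vartheta.
\end{equation}
\end{prop}
\begin{proof}
Let $w\in\cW$ and $t\in I$. We write $\ell=\ell(t)$, $M=M(t)$ and $\langle r\rangle=r+\ell$. The field $\cF(w)$ is divergence-free, commutes with the reflection in $x_2$, and its third component vanishes at $0$.

\smallskip
\noindent\emph{Step 1: the bound \eqref{W1}.} Let $|y|\leq r$ and $\langle y\rangle=|y|+\ell$. By \eqref{kato} and Lemma \ref{lem:pot} (iii),
\[
\cI\rho_j^1(y)\leq Ch_j\Big(\frac{r_j}{r_j+\langle y\rangle}\Big)^{1/4}.
\]
Since $\rho_j^1$ vanishes in $B_{cr_j}$, we also have
\[
|\nabla K*\rho_j^1(y)-\nabla K*\rho_j^1(0)|\leq Ch_j|y|/r_j.
\]
We use the first bound when $r_j<2\langle y\rangle$ and the second one when $r_j\geq2\langle y\rangle$. The total error is at most $C\delta\Lambda(t,|y|)$. By \eqref{drop}, the droplets contribute at most $1$ to the gradient. Next, $\partial_\theta\rho_j^\theta+\div(\rho_j^\theta\xi^\theta)=0$, so Lemma \ref{lem:response} gives
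\[
\sum_j|\nabla K*(\rho_j^1-\rho_j^0)(0)|\leq C\sup_\theta\int\frac{G^\theta}{|x|^3}\leq C\delta M\ell^{-1-\gamma}\leq1.
\]
Therefore
\[
\Big|\nabla\cF(w)(t,y)-\sum_{r_j\geq2\langle y\rangle}E_j\Big|\leq C\delta\Lambda(t,|y|)+2.
\]
The terms with $2\langle y\rangle\leq r_j<2\langle r\rangle$ add up to at most $C\delta\Lambda(t,|y|)(1+\log(\langle r\rangle/\langle y\rangle))$. By Lemma \ref{lem:strain} and convexity, the remaining terms add up to
\[
\Big(\sum_{r_j\geq2\langle r\rangle}h_j\Big)D=\big(\Lambda(t,r)(1+O(\delta))-1\big)D
\]
for some $D\in\cD$ independent of $y$. As $|D|\leq2$ and $\Lambda(t,|y|)\leq(\langle r\rangle/\langle y\rangle)^\delta\Lambda(t,r)$, we get
\[
|\nabla\cF(w)(t,y)-\Lambda(t,r)D|\leq C\delta\Lambda(t,r)\big(\langle r\rangle/\langle y\rangle\big)^{1/2}+4.
\]
This is \eqref{W1}, since $C\delta\leq\eps$.

\smallskip
\noindent\emph{Step 2: the bound \eqref{V1}.} Let $\tilde v$ be the antisymmetric part of $\cF(w)$. If $f^\theta$ is the density of the background, or of a droplet other than the seed, then $f^{-1}$ is the mirror image of $f^1$. Its contribution to $\tilde v$ is
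\begin{equation}\label{interp}
\tfrac12K*(f^1-f^{-1})=-\frac12\int_{-1}^1\sum_{i=1}^3\partial_iK*(f^\theta\xi_i^\theta)\,d\theta.
\end{equation}
Let $\psi=\psi(t,x)>0$ and $\varrho=\psi|x|/10$. On $B(x,\varrho)$ we have $\psi(t,\cdot)\geq\psi/2$. With a smooth cutoff, write $K=K'+K''$, where $K'$ is supported in $B_\varrho$ and
\[
|\nabla K'(z)|\leq C|z|^{-2},\qquad|K''|\leq C/\varrho,\qquad|\nabla K''(z)|\leq C(|z|+\varrho)^{-2}.
\]
Formula \eqref{interp} also holds for $K'$ and for $K''$.

By Lemma \ref{lem:cones} (iii), neither the seed nor its mirror image ever meets $\{\psi>0\}$, so they do not contribute through $K'$. By \eqref{xibound} and \eqref{katotot}, all the other matter contributes at most $C\delta M|x|^{-\gamma}\psi^{-2}$ through $K'$. Through $K''$, the background contributes at most
\[
C\sup_\theta\int\frac{G^\theta(y)\,dy}{(|x-y|+\varrho)^2}\leq C\delta M|x|^{-\gamma}\psi^{-2},
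\]
by Lemma \ref{lem:response}. For the released droplets we only use their mass. Through $K''$ they contribute at most $C\ell^3/\varrho\leq C\ell^\eta M|x|^{-\gamma}\psi^{-1}$, since $|x|\geq\vartheta\ell$. This proves \eqref{V1} for $\tilde v$, and also \eqref{vbg} when $\psi\geq\vartheta$.

\smallskip
\noindent\emph{Step 3: the bounds \eqref{W0} and \eqref{V2}.} Since $G^\theta$ vanishes for $|y|<2c_1\ell$, formula \eqref{interp} and Lemma \ref{lem:response} give \eqref{vbg} for $|x|\leq c_1\ell$. With \eqref{drop} we obtain
\[
|\cF(w)(t,0)|=|\tilde v(t,0)|\leq C\ell^{19/12}\leq\eps\ell.
\]
Let $S\subset B_R$ with $R\geq\ell$. By \eqref{interp}, Lemma \ref{lem:pot} (iii) and Lemma \ref{lem:response},
\[
\int_S|\tilde v|\leq C\sup_\theta\int(\cI1_S)\,G^\theta+C\ell^3R\|1_S\|_*\leq C(\delta+\ell^\eta)MR^{2-\gamma}\|1_S\|_*,
\]
which is \eqref{V2}.

\smallskip
\noindent\emph{Step 4: conclusion.} The density $\rho^1$ is supported in $B_{C_N}$, and is bounded by a constant which depends on $n$ but not on $w$ or $\mathsf B$. So $\nabla K*\rho^1$ is bounded in $C^{0,1/2}$, and $\partial_tK*\rho^1=-K*\div(\rho^1w)$ is bounded, independently of $\mathsf B$. Hence $\cF(\cW)\subset\cW$ for $\mathsf B$ large.

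To see that $\cW\neq\emptyset$, take a smooth divergence-free $w_*$ which commutes with both reflections, equals $D_0x$ on $B_1$ and vanishes outside $B_2$. The field
\[
w(t,x)=\sum_{j\geq1}\big(\Lambda(t,r_j)-\Lambda(t,2r_j)\big)\,r_j\,w_*(x/r_j)
\]
has $v=0$ and $\nabla w(t,y)=(\Lambda(t,|y|)-1)D_0+O(\delta\Lambda(t,|y|))$. It belongs to $\cW$ for $\mathsf B$ large.

The set $\cW$ is convex, and compact for locally uniform convergence. If a sequence converges in $\cW$, so do the gradients, the weights $m_j$ and the flows. The densities then converge weakly, and their images by $K*$ converge locally uniformly. Thus $\cF$ is continuous, and the Schauder--Tychonoff theorem provides a fixed point.
\end{proof}

\subsection{Transmission of the asymmetry}
From now on $w$ is a fixed point of $\cF$ and $\rho=\rho^1$. Thus $\rho$ is transported by $w$, and $w_1=K_1*\rho$.

\begin{prop}\label{prop:relay}
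For $1\leq k\leq n+1$, every particle $Y$ of droplet $k$ satisfies
\begin{equation}\label{Hk}
\ell_k^{1.21}\leq Y_1\leq\ell_k^{1.19},\qquad|Y_2|+|Y_3|\leq\sqrt\eps\,Y_1\qquad\text{at time }\tau_{k-1}.
\end{equation}
If $k\geq2$, it also satisfies
\begin{equation}\label{Gk}
Y_1(t)\geq2c_1\ell(t)\qquad\text{for }\tau_{k-2}\leq t\leq T.
\end{equation}
\end{prop}
\begin{proof}
The seed satisfies \eqref{Hk} by construction. Let $1\leq k\leq n$. We assume \eqref{Hk} for droplet $k+1$ and \eqref{Gk} for the droplets $k'\geq k+2$. We shall prove \eqref{Gk} for droplet $k+1$ and \eqref{Hk} for droplet $k$.

Put $\mu=\ell_k$ and $\cL=\log(1/\mu)$, so that $\mu^{1+b}\leq\ell_{k+1}\leq\mu$. On $[\tau_k,\tau_{k-1}]$ we use the time $s$ defined by $\ell(t)=\mu e^{bs}$. Then $ds=\lambda(\ell(t))\,dt$ and $0\leq s\leq0.8\cL$. Primes denote $s$-derivatives, and $s_1=0.15\cL$.

By \eqref{W1} with $r=3\ell(t)$, we have $\nabla w=\lambda(\ell(t))(D(s)+O(\eps))$ on $B_{3\ell(t)}$, with $D(s)\in\cD$. Using \eqref{W0} and the symmetry in $x_2$, we see that a particle in this ball obeys
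\begin{equation}\label{ode}
X_1'=\beta X_1+F,\qquad X_2'=(d_2+O(\eps))X_2,\qquad X_3'=d_3X_3+O(\eps|X|),
\end{equation}
where
\[
\beta=d_1+O(\eps)\in[0.998,1.002],\qquad F=\frac{w_1(t,\hat X)}{\lambda(\ell(t))},\qquad\hat X=(0,X_2,X_3).
\]
Call $\hat X$ \emph{good} if $|X_2|\leq c_1\ell(t)/2$ and $X_3\geq-c_1\ell(t)/2$. A good point satisfies $|\hat X|\leq c_1\ell(t)$ or $\psi\geq\vartheta$. On the plane $x_1=0$, the contribution of the background to $w_1$ is the first component of $v_{\rm bg}$. So \eqref{vbg} and \eqref{drop} give
\begin{equation}\label{crude}
|F|\leq\mu^{3/2}\qquad\text{if }\hat X\text{ is good}.
\end{equation}

\smallskip
\noindent\emph{Step 1: the outgoing droplet.} Let $Y$ be a particle of droplet $k+1$, and let $q=(|Y_2|+|Y_3|)/Y_1$. At $s=0$ we have $\mu^{1.22}\leq Y_1\leq\mu^{1.19}$ and $q\leq\sqrt\eps$. As long as $\mu^{1.23}\leq Y_1\leq\ell(t)$ and $q\leq2\sqrt\eps$, the point $\hat Y$ is good. Then \eqref{ode} and \eqref{crude} give
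\[
(\log Y_1)'\in[0.998,1.002],\qquad q'\leq-q/2+C\eps.
\]
Hence $q\leq\sqrt\eps$ until $Y_1$ reaches $\ell(t)$, which happens at some $s\in[0.18\cL,0.23\cL]$. From then on Lemma \ref{lem:cones} (i) applies. This proves \eqref{Gk} for droplet $k+1$, and also that
\begin{equation}\label{far}
Y_1\geq\mu^{1.071}\qquad\text{for }s\geq s_1.
\end{equation}

\smallskip
\noindent\emph{Step 2: first bounds on the incoming droplet.} Let $X$ be a particle of droplet $k$. By Lemma \ref{lem:displ}, at $s=0$,
\[
|X_1|\leq C\mu^{2-\eta},\qquad|X_2|\leq2\mu^{5/4},\qquad\mu/2\leq X_3\leq5\mu/2.
\]
Let $[0,s_*]$ be the largest subinterval of $[0,0.8\cL]$ on which all particles of this droplet satisfy $|X_1|\leq\mu^{1.1}$. On it, \eqref{ode} gives $|X_2|\leq\mu^{1.24}$ and $-\mu^{1.1}\leq X_3\leq5\mu/2$. So $X$ stays in $B_{3\ell(t)}$ and $\hat X$ is good. By \eqref{crude}, $|X_1|\leq\mu^{1.34}$ for $s\leq s_1$, and thus $s_*>s_1$. By continuity it follows that, on $[0,s_1]$,
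\[
X_3\geq\mu^{1.16},\qquad|X|\leq2X_3,\qquad(\log X_3)'=d_3+O(\eps).
\]
Set $\Gamma(s)=\int_0^s\beta$ and $Z=e^{-\Gamma}X_1$, so that $Z'=e^{-\Gamma}F$. Since $-d_1-d_3=d_2\in[a,\sigma]$,
\begin{equation}\label{gain}
c\mu^{-1}e^{as/2}\leq\frac{e^{-\Gamma(s)}}{X_3(s)}\leq C\mu^{-1}e^{2\sigma s}\qquad\text{on }[0,s_1].
\end{equation}
A unit mass at $y$ contributes $\Xi/8\pi$ to $w_1(t,\hat X)$, where
\[
\Xi=\frac{y_1(X_3-y_3)}{|\hat X-y|^3},\qquad|\Xi|\leq\frac{|y_1|}{|\hat X-y|^2}\leq\frac1{|y_1|}.
\]
We write $F=F_{\rm old}+F_{\rm self}+F_{\rm rest}$. The first term is due to droplet $k+1$, the second to droplet $k$, and the third to all the other matter.

\smallskip
\noindent\emph{Step 3: the pull of the outgoing droplet.} Take $y=Y(s)$ as in Step 1. On $[0,s_1]$, the ratio $X_3/Y_1$ has logarithmic derivative in $[-2.01,-1.99]$. It starts between $\mu^{-0.19}/2$ and $3\mu^{-0.22}$. So there is a time $s^\times\in[0.09\cL,0.12\cL]$ at which $X_3=Y_1=:R$. Since $|Y_2|+|Y_3|\leq\sqrt\eps Y_1$ and $X_3>0$, we have
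\[
\Xi\geq0\ \text{ on }[0,s^\times],\qquad\Xi\geq c/R\ \text{ on }[s^\times-1,s^\times],\qquad\Xi\geq-\sqrt\eps/R\ \text{ on }[s^\times,s_1],
\]
and $|\Xi|\leq2/X_3$ on $[0,s_1]$. The weight $\varpi=e^{-\Gamma}/\lambda(\ell(t))$ satisfies $(\log\varpi)'\leq-0.9$. Hence, by \eqref{gain} and \eqref{adm},
\[
\int_0^{s_1}\varpi\,\Xi\,ds\geq(c-2\sqrt\eps)\frac{\varpi(s^\times)}R\geq\frac{c\,\mu^{-1-0.045a}}{(1+\cL)^2}.
\]
We integrate over droplet $k+1$, whose mass lies between $\mu^{3+3b}$ and $\mu^3$. Recalling that $b\leq a/1000$ and $\eta=a/100$, and using \eqref{gain} again for the upper bound, we get
\begin{equation}\label{signal}
\int_0^{s_1}e^{-\Gamma}F_{\rm old}\,ds\geq\mu^{2-4\eta},\qquad\int_0^{s_1}e^{-\Gamma}|F_{\rm old}|\,ds\leq\mu^{2-\sigma/2}.
\end{equation}

\smallskip
\noindent\emph{Step 4: the other contributions.} By \eqref{far},
\[
\int_{s_1}^{s_*}e^{-\Gamma}|F_{\rm old}|\,ds\leq C\mu^{3-1.071+0.149}\leq\mu^2.
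\]
By \eqref{vbg} for the background, and \eqref{Gk} for the droplets $k'\geq k+2$, we have $|F_{\rm rest}|\leq C\ell(t)^{2-\eta}$. Therefore $\int_0^{s_*}e^{-\Gamma}|F_{\rm rest}|\,ds\leq C\mu^{2-\eta}$.

Let $\bar Z$ be the supremum of $|Z|$ over $[0,s_*]$ and over the particles of droplet $k$. The functions $\Gamma$ of two such particles differ by at most $C\eps s$. By \eqref{drop}, $|F_{\rm self}|\leq C\mu^{1/6}e^{\Gamma+C\eps s}\bar Z$, so that $\int_0^{s_*}e^{-\Gamma}|F_{\rm self}|\,ds\leq\mu^{1/7}\bar Z$.

\smallskip
\noindent\emph{Step 5: conclusion.} Since $|Z(0)|\leq C\mu^{2-\eta}$, Steps 3 and 4 give first $\bar Z\leq\mu^{2-\sigma}$, and then
\[
Z(s)\geq\mu^{2-4\eta}-C\mu^{2-\eta}\geq\mu^2\qquad\text{on }[s_1,s_*].
\]
In particular $|X_1|\leq\mu^{1.999}e^{1.002s}\leq\mu^{1.19}$ on $[0,s_*]$, so $s_*=0.8\cL$. At this time $X_1\geq\mu^2e^{0.998s_*}\geq\mu^{1.21}$.

Integrating the first equation of \eqref{ode} backward from $s_*$ and using \eqref{crude}, we find $|X_1(s)|\leq2X_1(s_*)$ for all $s\leq s_*$. The third equation then gives $|X_3(s_*)|\leq3\mu e^{-0.9s_*}+C\eps X_1(s_*)$. Together with $|X_2|\leq\mu^{1.24}$, this proves \eqref{Hk} for droplet $k$.
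\end{proof}

Let $1\leq k\leq n$. At time $\tau_{k-1}$ the ball of radius $\ell_k^{1.1}$ contains droplet $k$ and no other matter. Indeed the background, droplet $k-1$ (if $k\geq2$) and the droplets $k'>k$ are all at distance at least $2c_1\ell_{k-1}$ from the origin. Choose a smooth function $\varphi_k$ supported in this ball, odd in $x_1$, equal to $1$ on the set described by \eqref{Hk}, and independent of $n$. Then
\begin{equation}\label{asym}
\int\rho(\tau_{k-1},x)\,\varphi_k(x)\,dx=\ell_k^3.
\end{equation}

\section{Proof of the non-uniqueness results}
Constants may now depend on all the parameters, but not on $n$.

\subsection{Uniform estimates}
Let $\rho$ be the density constructed above. Suppose that a trajectory of $w^0$ is in $P_j$ at some time of $J_j$. By Lemma \ref{lem:thin}, the set of times at which it is in $P_j$ has $m_j$-weight at most $C$, and the trajectory never enters $B_{cr_j}$. So the $j$-th stream is bounded by $Ch_j/r_j$, and each point belongs to a bounded number of streams. The mass of the $j$-th stream is at most $Ch_jr_j^2(1+\lambda(r_j)t_j)$. Droplet $k$ has $L^3$ norm $C\ell_k^{1/6}$. Therefore, for $1\leq p<3$,
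\begin{equation}\label{Lp}
\|\rho(t)\|_{L^p}^p\leq C+C\sum_{j\geq1}h_j^p\,\big(1+\lambda(r_j)t_j\big)\,2^{-j(3-p)}.
\end{equation}
Here $t_j$ does not depend on $n$ and is bounded, and $h_j\leq\lambda(r_j)\leq(1+j)^2$. So the series converges.

If $f\geq0$ is supported in $A_R$, Lemma \ref{lem:pot} (iii) gives $\omega_f(r)\leq C\min(r,R)\|f\|_*$. By \eqref{kato}, the $j$-th stream thus contributes at most $Crh_j\min(1,(r_j/r)^{1/4})$ to $\omega_\rho(r)$. Summing, and using \eqref{drop} for the droplets, we obtain
\begin{equation}\label{omega}
\omega_{\rho(t)}(r)\leq Cr\lambda(r)\qquad\text{for }r\leq1,\ t\in I.
\end{equation}
Moreover $\omega_{\rho(t)}\leq C$, by \eqref{Lp}.

\subsection{Passage to the limit}
\begin{proof}[Proof of Theorem \ref{thm1}]
Take any admissible $\lambda$, for instance the one in \eqref{special} below. For each $n$, set
\[
z_n(t)=\int_{\tau_n}^t(K*\rho)_3(\tau,0)\,d\tau,\qquad\rho_n(t,x)=\rho(t,x-z_n(t)e_3).
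\]
Then $\rho_n$ is a bounded solution of \eqref{TS} on $[\tau_n,T]$. We continue it as a solution for $t\geq T$, and extend $\rho_n$ and $z_n$ by constants on $[0,\tau_n]$.

By \eqref{Lp}, $\rho_n$ is bounded in $L^\infty(0,\infty;L^p)$ for each $p<3$. So the velocities $K*\rho_n$ are uniformly bounded, and $\rho_n(t)$ is supported in $B_{C(1+t)}$. The functions $z_n$, and the functions $t\mapsto\int\rho_n(t)\varphi$ for $\varphi\in C_c^\infty$, are Lipschitz uniformly in $n$. Along a subsequence, $z_n\to z$ uniformly on $[0,T]$, and $\rho_n(t)\rightharpoonup\rho_\infty(t)$ weakly in $L^2$ for every $t\geq0$. Since $K\in L^2_{\rm loc}$, the velocities converge pointwise and boundedly to $K*\rho_\infty$. Hence $\rho_\infty$ is a global solution, and it satisfies \eqref{Lp} and, on $[0,T]$, \eqref{omega}.

Its initial density $\rho_0$ is compactly supported. It is even in $x_1$, because the mass $\ell_{n+1}^3$ of the seed tends to $0$. On the other hand, \eqref{asym} gives
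\[
\int\rho_\infty(\tau_{k-1},x)\,\varphi_k(x-z(\tau_{k-1})e_3)\,dx=\ell_k^3>0\qquad\text{for all }k\geq1.
\]
So $\rho_\infty(\tau_{k-1})$ is not even in $x_1$. The mirror image of $\rho_\infty$ is a second solution starting from $\rho_0$.

To get more solutions we argue as in Kneser's theorem for differential equations. Let $\varphi=\varphi_1(\cdot-z(T)e_3)$ and $m\in(-\ell_1^3,\ell_1^3)$. For $\theta\in[0,1]$, solve \eqref{TS} from time $\tau_n$ with the bounded density
\[
\theta\rho_n(\tau_n)+(1-\theta)\rho_n(\tau_n)\circ\mathsf R.
\]
The integral of this solution against $\varphi$ at time $T$ is continuous in $\theta$. Its values at $\theta=1$ and $\theta=0$ tend to $\ell_1^3$ and $-\ell_1^3$ along our subsequence. For $n$ large it therefore equals $m$ for some $\theta_n$. These solutions obey the same $L^p$ bounds, and their initial densities converge weakly to $\rho_0$. The compactness argument above yields a global solution starting from $\rho_0$ whose integral against $\varphi$ at time $T$ is $m$. Different values of $m$ give different solutions.

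Finally $\rho_0\neq0$, and the scaling $\rho\mapsto\kappa\rho(\kappa t,x)$, $\kappa>0$, preserves \eqref{TS}. We use it to normalise the mass.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2} (ii)]
We may assume $\omega(1)=1$. Lemma \ref{lem:lambda} provides an admissible $\lambda$ with $r\lambda(r)\leq\omega(r)$ for $r\leq1$. By \eqref{omega}, the solution $\rho_\infty$ and its mirror image are of class $\omega$ on $[0,T]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3} for $\alpha>2/3$]
Choose $\nu\in(1,2]$ with $\nu-1/3\leq\alpha$. The function
\begin{equation}\label{special}
\lambda(r)=\Big(1+\frac\delta\nu\log\frac1r\Big)^\nu\quad\text{for }r\leq1,\qquad\lambda(r)=1\quad\text{for }r\geq1,
\end{equation}
is admissible. It satisfies $h_j\leq Cj^{\nu-1}$, $\lambda(r_j)\leq Cj^\nu$ and $t_j\leq Cj^{1-\nu}$. So \eqref{Lp} gives
\[
\|\rho_0\|_{L^p}^p\leq C\sum_{j\geq1}j^{3\nu-2}\,2^{-j(3-p)}\leq C(3-p)^{1-3\nu}.
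\]
Since $(3-p)^{-(3-p)}$ is bounded, we conclude that $\|\rho_0\|_{L^p}\leq C(3-p)^{1/3-\nu}$ for $2\leq p<3$.
\end{proof}

\appendix
\section{Proof of technical lemmas}\label{app}
\begin{proof}[Proof of Lemma \ref{lem:pot}]
For (i), the integrals are largest when $S$ is a ball centred at $x$. For (ii), we have $|S\cap B(x,R)|\leq C\min(R^3,hR^2,|S|)$, so
\[
\cI1_S(x)\leq C\sum_R\min\big((Rh)^{1/2},|S|R^{-2}\big)\leq Ch^{2/5}|S|^{1/5}.
\]
For (iii), $\int f\leq R^2\cI f(0)$. If $|x|\leq2R$ we use $|x-y|\leq3R$ on $B_R$, and if $|x|>2R$ we use $|x-y|\geq|x|/2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:linear}]
For $i=1,2$ one computes
\[
(\partial_iK_i)(-y)=\frac{y_3}{8\pi}\,\partial_{y_i}\frac{y_i}{|y|^3}.
\]
Put $y=(e^Lz_1,e^gz_2,e^{-L-g}z_3)$ and $\varsigma^2=y_1^2+y_3^2$. Then
\begin{align*}
\int_{-W}^W(\partial_2K_2)(-y)\,dz_2&=\frac{Wy_3}{4\pi(\varsigma^2+W^2e^{2g})^{3/2}},\\
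\lim_{W\to\infty}\int_{-W}^W(\partial_1K_1)(-y)\,dz_2&=\frac{e^{-g}y_3(y_3^2-y_1^2)}{4\pi\varsigma^4}.
\end{align*}
For $|g|\leq2\sigma|L|$ and all $W$, both integrals are bounded by an absolute constant times $e^{-g}/\varsigma\leq e^{-|L|/2}$. The first one is positive and tends to $0$ as $W\to\infty$. Both convergences are uniform in $g$, $z_1$ and $z_3$ when $L$ is bounded.

For $g=0$, a translation in $L$ shows that
\[
\int_\R\frac{y_3(y_3^2-y_1^2)}{4\pi\varsigma^4}\,dL=\frac1{8\pi\sqrt{|z_1|z_3}}\int_\R\frac{\sinh L\,\sinh2L}{\cosh^22L}\,dL>0.
\]
Let $\kappa_0$ be the integral of this quantity over $1\leq|z_1|\leq2$, $1\leq z_3\leq2$. By dominated convergence we can choose $a_+\leq\sigma$ such that $|\mathcal E_{11}-1|\leq\sigma/4$ in the limit $W=\infty$, for all $g$ with $|g(L)|\leq2a_+|L|$. We then choose $W$ so large that $|\mathcal E_{11}-1|\leq\sigma/2$ and $\mathcal E_{22}\leq a_+/2$ for all such $g$. With $W$ fixed, the first integral is bounded below for $|L|\leq1$, uniformly in $g$. This gives $\mathcal E_{22}\geq2a$ for some $a>0$.
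\end{proof}

\begin{lemme}\label{lem:lambda}
Let $\delta>0$, and let $\omega$ be a modulus with $\omega(1)=1$ and $\int_0^1dr/\omega(r)<\infty$. There is an admissible $\lambda$ such that $r\lambda(r)\leq\omega(r)$ for $r\leq1$.
\end{lemme}
\begin{proof}
For $s\geq0$ let $f(s)=\max\big(e^{-s}/\omega(e^{-s}),(1+s)^{-2}\big)$. This function is integrable, $f(0)=1$, and it is nonincreasing because $\omega$ is concave. Set
\[
\tilde f(s)=e^{-\delta s}+\delta\int_0^se^{-\delta(s-s')}f(s')\,ds'.
\]
Then $\tilde f$ is integrable, $\tilde f\geq f$, and $\tilde f'=\delta(f-\tilde f)\in[-\delta\tilde f,0]$. The function defined by $\lambda(e^{-s})=1/\tilde f(s)$, and by $\lambda=1$ on $[1,\infty)$, has the required properties.
\end{proof}

\end{document}
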